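\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}

\title{Linear renormalon of the heavy-light Sudakov hard kernel\\ beyond the large-$\beta_0$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heavy-light Sudakov hard kernel, which enters the TMD and threshold factorization of lattice parton correlators, has a linear infrared renormalon. This singularity is known only for bubble chains, where it is a pure phase with the strength of the pole-mass renormalon. Liu and Su conjectured that the two strengths also agree in full QCD. We go beyond bubble chains by combining next-to-leading power factorization with the renormalization group, assuming renormalon cancellation and convergent convolutions. In planar QCD we obtain the ratio of the two strengths exactly. It equals $\frac12-\frac{3}{11}\ln2\approx0.311$, with corrections ${\cal O}(k^{-6/11})$ at order $k$. For any number of colors, the first correction to the ratio in $1/\beta_0$ grows like $\ln k$, and we compute its coefficient. The conjecture fails in both cases. The same correction gives the squared modulus of the kernel, the hard function of quasi-TMDPDFs, a linear renormalon that bubble chains do not show.
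\end{abstract}

\tableofcontents

\section{Introduction}

Bubble chains are good at locating the Borel singularities of a QCD series and much less reliable for their strengths. Even an equality between two strengths can be an accident of the approximation. The reason is an order of limits. Suppose that a series has the ambiguity
\begin{align}\label{eq:toy}
e^{-\frac{1}{\beta_0\alpha}}\left(a+a'\alpha^{\gamma/\beta_0}\right), \qquad \gamma>0 \ .
\end{align}
Its coefficients at large order $k$ are proportional to $\beta_0^k\,k!\,[a+a'(\beta_0k)^{-\gamma/\beta_0}]$. Taking $\beta_0\to\infty$ first gives the strength $a+a'$, whereas the true strength is $a$. One cannot separate the two terms without knowing which operators cancel the ambiguity and how they evolve.

This paper carries out the separation for the heavy-light Sudakov hard kernel $H$, the on-shell form factor of a massless quark and a Wilson line. The kernel appears in the factorization of quasi-TMDPDFs, of quasi wave functions, and of quasi-PDFs near threshold. The relevant earlier results are the following.
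\begin{enumerate}
\item The pole mass and the self-energy of a Wilson line have a common linear renormalon~\cite{BB94,BSUV}. Its form is known exactly, up to one constant $N_m$~\cite{Beneke94}.
\item For matching coefficients in heavy-quark effective theory, the linear renormalon cancels against UV renormalons of the $1/m$ operators~\cite{NS}. The renormalization group then fixes its form beyond the large-$\beta_0$ limit, but leaves new constants undetermined~\cite{GN,CGM}. We follow the strategy of these papers.
\item The kernel $H$ is known to two loops~\cite{JLS,dRV} and, recently, to three loops~\cite{CM}. Liu and Su~\cite{LS} computed its bubble chain and found a linear renormalon in the phase, of strength $N_m$. They identified the next-to-leading power (NLP) operator that cancels it, and conjectured that the form and strength of the pole-mass renormalon carry over to full QCD. Clavero and Mateu~\cite{CM} confirmed the bubble-chain result, including the absence of a linear renormalon in $|H|^2$. We know of no result on this singularity beyond bubble chains.
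\item The emission of soft partons from an energetic quark has been factorized at NLP~\cite{DelDuca,BBJV}. The one-loop evolution kernels of light-ray operators are also known~\cite{BFLK,BalB,BMR,KO,BJM}.
\end{enumerate}

We show that Eq.~(\ref{eq:toy}) describes what happens in $H$. One half of the bubble-chain residue comes from a total derivative and is tied to the pole mass to all orders. The other half comes from two-parton operators, which have anomalous dimensions. In planar QCD this half dies out at large order. A third contribution, absent for a single chain, comes from the running of the coupling between the hard and the hard-collinear scales. The planar strength therefore contains no constant other than $N_m$.

These are effective-theory derivations, and they rest on three assumptions stated in Sec.~\ref{sec:setup}. The remaining sections proceed as follows.
\begin{enumerate}
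\item In Sec.~\ref{sec:NLP}, we relate the ambiguity of $H$ to NLP soft operators and extract the part fixed by the pole mass, Eq.~(\ref{eq:master}).
\item In Sec.~\ref{sec:planar}, we bound the rest in the planar limit and obtain the exact normalization, Eq.~(\ref{eq:planar}).
\item In Sec.~\ref{sec:beta}, we recover the bubble-chain result and study its first correction, Eq.~(\ref{eq:firstcorr}). We then derive the linear renormalon of $|H|^2$, Eq.~(\ref{eq:modulus}).
\item In Sec.~\ref{sec:conclu}, we explain what remains open at finite $N_c$ and conclude.
\end{enumerate}
The integrals needed for the evolution kernels are evaluated in Appendix~\ref{app}.

\section{The hard kernel and its linear ambiguity}\label{sec:setup}

We write $\alpha=g^2/4\pi$ and $\bar x=1-x$, and use
\begin{align}
\frac{d\alpha}{d\ln\mu}=-\beta_0\alpha^2-\beta_1\alpha^3-\dots \ , \qquad \beta_0=\frac{b_0}{2\pi} \ , \qquad b_0=\frac{11}{3}C_A-\frac43T_Fn_f \ .
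\end{align}
The outgoing Wilson line is represented by a static field $h$ with direction $v$ and no residual mass. The incoming quark has momentum $p=En$ and spinor $u$. We take $v$ time-like, with $v^2=v\cdot n=1$ and $n^2=0$, and set $\bar n=2v-n$. The $\overline{\rm MS}$ on-shell matrix element of $\bar h\psi$ is $Hu$. It depends on $E$ through $L=\ln(2E/\mu)$ and obeys
\begin{align}\label{eq:RGE}
\frac{d\ln H}{d\ln\mu}=\Gamma_{\rm cusp}(\alpha)L+\frac12\tilde\gamma_H(\alpha) \ , \qquad \Gamma_{\rm cusp}=\frac{\alpha C_F}{\pi}+\dots \ .
\end{align}
The space-like kernel is the same function at $E=-i\sigma p^z$, where $\sigma=\pm1$ is the orientation of the line~\cite{LS,CM}.

Let $\delta f$ denote the linear renormalon ambiguity of a series $f$, given by the difference of its two lateral Borel sums. For the pole mass, $\delta m$ is a constant times the QCD scale $\Lambda$. It corresponds to the series $\mu\sum_kr_k\alpha^{k+1}$ with~\cite{Beneke94}
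\begin{align}
r_k=N_m\beta_0^k\,\frac{\Gamma(k+1+b)}{\Gamma(1+b)}\left[1+{\cal O}(1/k)\right] , \qquad b=\beta_1/\beta_0^2 \ .
\end{align}
The object of this paper is the ratio $R$ defined by
\begin{align}\label{eq:defR}
\delta\ln H=-\frac{\delta m}{E}\,R \ .
\end{align}
Since anomalous dimensions have no renormalons, $R$ is independent of $\mu$ and is a function of $\alpha(2E)$.

The $k$th coefficient of a series is proportional to $\int d\alpha\,\alpha^{-k-2}\delta f(\alpha)$, and this integral peaks at $\alpha=1/(\beta_0k)$. Writing $\ln H|_{L=0}=\sum_kh_k\alpha^{k+1}$, we therefore have
\begin{align}\label{eq:largeorder}
R_k\equiv-\frac{h_k}{2r_k}\simeq R\,\Big|_{\alpha(2E)=1/(\beta_0k)} \ .
\end{align}
For a space-like line, insert $\ln E=\ln p^z-i\sigma\pi/2$ in Eq.~(\ref{eq:defR}) and expand the slowly varying function $R$. The phase angle $A=2\sigma\,{\rm Arg}\,H$ and the modulus then have the ambiguities
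\begin{align}\label{eq:spacelike}
\delta A=-\frac{2\delta m}{p^z}\,R \ , \qquad \delta\ln|H|^2=-\frac{\pi\,\delta m}{p^z}\,\frac{dR}{d\ln E} \ ,
\end{align}
up to higher derivatives of $R$. The result of Ref.~\cite{LS} is that $R=1$ for bubble chains, where $N_m=C_Fe^{5/6}/\pi$. The conjecture is that $R=1$ in general.

We make the following assumptions.
\begin{itemize}
\item[(A1)] \emph{Factorization.} At NLP the current factorizes into hard coefficients, collinear functions and soft operators, as derived in soft-collinear effective theory (SCET) for an incoming quark in Ref.~\cite{BBJV}.
\item[(A2)] \emph{Renormalon cancellation}~\cite{Parisi,NS,BenekeRev}. The ambiguity of $H$ cancels against UV renormalons of the NLP operators. These are state-independent multiples of the leading operator, and they respect the equations of motion and the evolution equations.
\item[(A3)] \emph{Convergence.} Convolutions of these ambiguities over momentum fractions converge absolutely, and renormalization-group improved perturbation theory applies to them. Thus a further loop in a collinear function or an evolution kernel costs a factor of $\alpha$, up to powers of $\ln\alpha$.
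\end{itemize}
Assumption (A2) also underlies the results of Refs.~\cite{GN,CGM}. We comment on (A3) in Secs.~\ref{sec:planar} and \ref{sec:conclu}.

\section{Renormalon cancellation with next-to-leading power operators}\label{sec:NLP}

The leading soft operator is $O_0=\bar h(0)[0,-\infty n]$. It is invariant under rotations about the quark axis and under reflections in planes containing that axis. Only operators with the same invariance can mix into it, so we drop all others throughout.

\subsection{Soft operators at tree level}

We derive the tree-level coefficients directly, because their relative signs matter. Use the gauge $n\cdot A=0$ for the soft field, so that the light-like Wilson line equals one. Write $iD=i\partial+\cA$ and $\cF_{\mu\nu}=gF_{\mu\nu}$. Fields are evaluated at $x=sn$ and vanish as $s\to-\infty$. A dot denotes $d/ds$, so that $\cF_{n\mu}=\dot\cA_\mu$. Transverse scalar products are Euclidean.

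The large component $\xi$ of the quark field obeys $i\dot\xi=(iD_\perp)^2\xi/(2E)$, up to a spin term that is odd under reflections. The small component is linear in $\cA_\perp$ and also drops out. To first order in $1/E$,
\begin{align}\label{eq:xi}
\xi(0)=u+\frac{1}{2E}\int_{-\infty}^0ds\,\big(\partial_\perp\!\cdot\cA_\perp-i\cA_\perp\!\cdot\cA_\perp\big)\,u \ .
\end{align}
The correction is the $D_\perp^2$ insertion identified in Ref.~\cite{LS}. It can be split with the gluon equation of motion,
\begin{align}\label{eq:EOM}
D^\mu\cF_{n\mu}=\ddot\cA_v-\partial_\perp\!\cdot\dot\cA_\perp+i[\cA_\perp,\dot\cA_\perp]=\cJ \ , \qquad \cJ=g^2t^a\sum_f\bar q_f\slashed nt^aq_f \ ,
\end{align}
where $\cA_v=v\cdot\cA$. Using $\int ds\,X=\int ds\,|s|\dot X$ on both terms of Eq.~(\ref{eq:xi}) gives
\begin{align}\label{eq:split}
\xi(0)=u+\frac1{2E}\left[\cA_v(0)-\int_{-\infty}^0ds\,|s|\,\big(\cJ+2i\dot\cA_\perp\!\cdot\cA_\perp\big)\right]u \ .
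\end{align}
We expand each soft field as $X(s)=\int_0^\infty d\omega\,e^{i\omega s}X(\omega)$, where $\omega$ is the light-cone momentum of an emitted parton. For two partons we set $\omega=\omega_1+\omega_2$ and $x=\omega_1/\omega$.

There is one more term at this order. The energetic quark can turn into a gluon at a soft field $\bar q(\omega_2)$, and back into a quark at a soft field $q(\omega_1)$. The two propagators have virtualities $-2E\omega_2$ and $-2E\omega$, and the contribution to $\psi(0)$ is
\begin{align}
-\frac{g^2}{4E\omega\omega_2}\,\slashed n\gamma^\mu t^aq(\omega_1)\ \bar q(\omega_2)\gamma_\mu t^au \ .
\end{align}
Its invariant part follows from $q\bar q\to-\frac14\gamma_\nu\,\bar q\gamma^\nu q$ and $\slashed n\gamma^\mu\gamma_\nu\gamma_\mu u=-4n_\nu u$.

Altogether $\bar h\psi=[O_0+(\frac12O_1+G)/E]\,u$ at tree level. The one-gluon operator is
\begin{align}
O_1=\int d\omega\,O_1(\omega) \ , \qquad O_1(\omega)=\bar h\,\cA_v(\omega) \ .
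\end{align}
The two-parton operator $G=G_g+G_s+G_v$ has gluon, sea and valence parts,
\begin{align}
G_g&=\int\frac{d\omega_1d\omega_2}{\omega^2\omega_2}\ \bar h\,\cF_{n\perp}(\omega_1)\cdot\cF_{n\perp}(\omega_2) \ , \label{eq:Gg}\\
G_s&=\int\frac{d\omega_1d\omega_2}{2\omega^2}\ g^2\,\bar ht^a\sum_f\bar q_f(\omega_2)\slashed nt^aq_f(\omega_1) \ , \label{eq:Gs}\\
G_v&=-\int\frac{d\omega_1d\omega_2}{4\omega\omega_2}\ g^2\,(\bar ht^a)_r\,\big[\bar q(\omega_2)t^a\big]\slashed n\,q_r(\omega_1) \ . \label{eq:Gv}
\end{align}
In the last line $r$ is a summed color index, and the square bracket carries the index contracted with $u$. Ref.~\cite{BBJV} uses the same equation of motion, but eliminates $\cA_v$ instead of $\partial_\perp\!\cdot\cA_\perp$.

\subsection{Operator expansion to all orders}

A correction of relative size $\omega/E$ is of second order in the SCET expansion parameter. By (A1) it has three sources.
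\begin{enumerate}
\item The leading current with subleading Lagrangian insertions. This gives $H$ times collinear functions at the scale $\sqrt{2E\omega}$. The invariant soft structures are $\cA_v$, two transverse gluons, and a quark pair~\cite{BBJV}.
\item A first-order current with one first-order insertion. This gives a single field $\cA_\perp$, which is not rotationally invariant.
\item Second-order currents. Their collinear loops are scaleless, so only soft derivatives on the quark or on $h$ remain. The derivatives $n\cdot D$ on the quark and $v\cdot D$ on $h$ vanish by the equations of motion. Other derivatives of $h$ cannot occur, since eikonal propagators depend only on the momentum along $v$. Finally, reparametrization invariance~\cite{MMPS} requires $H$ to depend on $2E+i\bar n\cdot D$, and $i\bar n\cdot D=2\cA_v$ on the light-like line.
\end{enumerate}
The expansion is therefore
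\begin{align}\label{eq:OPE}
\bar h\psi=H\left\{O_0+\frac1E\left[\frac{\partial\ln H}{\partial L}\,O_1+\int d\omega\,C_1(\omega)O_1(\omega)+G\right]\right\}u+\dots \ .
\end{align}
The function $C_1$ and the loop corrections to the coefficients in $G$ depend on $E$ only through $\ln(2E\omega/\mu^2)$.

At one loop, $C_1$ can be read off from the collinear function $J_{1,1}$ of Ref.~\cite{BBJV}. Relative to its tree value, this function has only a single pole, $-\frac{\alpha C_F}{\pi\epsilon}(2E\omega/\mu^2)^{-\epsilon}$, and no pole proportional to $C_A$. Hence
\begin{align}\label{eq:C1}
C_1(\omega)=\frac12+\frac{\alpha C_F}{2\pi}\ln\frac{2E\omega}{\mu^2}+{\cal O}(\alpha) \ ,
\end{align}
where the omitted one-loop term is a constant. This provides a check of Eq.~(\ref{eq:OPE}). By Eq.~(\ref{eq:RGE}),
\begin{align}\label{eq:dLH}
\frac{d}{d\ln\mu}\frac{\partial\ln H}{\partial L}=\Gamma_{\rm cusp} \ ,
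\end{align}
and this cancels the $\mu$ dependence of Eq.~(\ref{eq:C1}), as it must.

The ambiguity of $O_1$ is known exactly. The equation of motion of $h$ gives $O_1=iv\cdot\partial\,O_0$. For an outgoing heavy state of mass $M$, the derivative equals $-(M-m_{\rm pole})$ plus unambiguous terms. Therefore
\begin{align}\label{eq:deltaO1}
\delta O_1=\delta m\,O_0 \ .
\end{align}
We parametrize the other ambiguities as
\begin{align}
\delta\!\int d\omega\,\omega^\eta O_1(\omega)=\delta m\,\Lambda^\eta\,{\cal M}(\eta,\mu)\,O_0 \ , \qquad \delta G=\delta m\,\cG(\mu)\,O_0 \ ,
\end{align}
with ${\cal M}(0,\mu)=1$. These UV renormalons come from large $\omega$. They are unrelated to the divergence at $\omega\to0$ found in Ref.~\cite{BBJV} for the Drell-Yan soft matrix element. By (A2) the total ambiguity of Eq.~(\ref{eq:OPE}) vanishes, so
\begin{align}\label{eq:Rexact}
R=\frac{\partial\ln H}{\partial L}+C_1\big|_{\ln(\omega/\Lambda)\to\partial_\eta}\,{\cal M}(\eta,\mu)\Big|_{\eta=0}+\cG(\mu) \ .
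\end{align}

\subsection{Evolution of the soft operators}\label{sec:kernels}

At one loop, $dO/d\ln\mu=-\frac{\alpha}{2\pi}\mathbb HO$. The kernel $\mathbb H$ is a sum of pair kernels with color factors $-2\,{\bf T}_i\cdot{\bf T}_{i'}$, plus exchange and annihilation terms. Operators do not mix into operators with fewer fields~\cite{BMR,KO}. We let $\mathbb H$ act on the coefficient function $c$ in $\int c\,O$.

\paragraph{The heavy line.} For a light field of conformal spin $j$ at distance $|s|$ from $h$, the pair kernel is~\cite{KO,BJM}
\begin{align}
O(s)\to\ln(i\mu|s|)\,O(s)+\int_0^1\frac{da}{a}\big[O(s)-\bar a^{2j-1}O(\bar as)\big] \ ,
\end{align}
apart from field renormalization constants. Here $j=3/2$ for $\cF_{n\perp}$, and $j=1$ for $\cF_{nv}$ and for the quarks. Write $\omega^{-\nu}=\int_0^\infty dz\,z^{\nu-1}e^{-\omega z}/\Gamma(\nu)$ with $z=i|s|$. Then $\ln z$ acts on $\omega^{-\nu}$ as $\psi(\nu)-\ln\omega$. On coefficient functions the kernel is thus $\ln(\mu/\omega)-\gamma_E+B_j$, where
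\begin{align}\label{eq:B}
B_jc(\omega)&=\int_0^1\frac{da}{a}\big[2c(\omega)-\bar a^{2j-1}c(\bar a\omega)-\bar a^{-1}c(\omega/\bar a)\big] \ , \\
B_j\,\omega^{-\nu}&=\big[\psi(\nu)+\psi(2j-\nu)-2\psi(1)\big]\,\omega^{-\nu} \ . \label{eq:Beig}
\end{align}

\paragraph{The light-like line.} Cut the line at a distance $S$ and end it on a collinear quark. The pair kernel~\cite{BMR} between this quark and a soft parton contains the eikonal term
\begin{align}
\int_0^1\frac{da}{a}\big(1-\bar a^{2j-1}e^{-ia\omega S}\big)\ \longrightarrow\ \ln(i\omega S)+\gamma_E \qquad (\omega S\to\infty) \ .
\end{align}
The remaining invariant terms are of two kinds. Some act on the end point exactly as they do in $O_0$. The others displace the soft parton by $aS$ with a weight that is regular at $a=0$, and they vanish as $\omega S\to\infty$.

\paragraph{The sum.} Both ends are in the fundamental representation. By color conservation, the terms with $\ln\mu$, $\ln S$, $\gamma_E$ and the end-point constants add up to the anomalous dimension of $O_0$. Relative to $O_0$, each soft parton $i$ has the boundary kernel
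\begin{align}\label{eq:boundary}
-2\,{\bf T}_h\!\cdot{\bf T}_i\,\big[B_j-\ln\omega_i-\sigma_i\big]-2\,{\bf T}_\infty\!\cdot{\bf T}_i\,\big[\ln\omega_i-\sigma_i\big] \ .
\end{align}
For quarks $\sigma_i=3/4$. For $\cF=gF$ we can set $\sigma_i=0$, here and in the pair kernels, because the gluon constant cancels the running of $g$. The total kernel commutes with a common rescaling of all $\omega_i$. Boundary kernels of this type are familiar from null polygonal Wilson loops~\cite{Belitsky,SVW,BDM} and from NLP soft functions~\cite{BJW}.

\subsection{The part fixed by the pole mass}

Since $\cF_{nv}(\omega)=i\omega\cA_v(\omega)$, the moment ${\cal M}(\eta,\mu)$ corresponds to $j=1$ and $\nu=1-\eta$. Both color factors in Eq.~(\ref{eq:boundary}) equal $C_A$, so
\begin{align}\label{eq:Mevol}
\frac{d{\cal M}}{d\ln\mu}=-\frac{\alpha C_A}{2\pi}\big[\psi(1+\eta)+\psi(1-\eta)-2\psi(1)\big]{\cal M}+\text{two-parton terms} \ .
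\end{align}
The bracket is analytic at $\eta=0$ and vanishes there. This checks the kernels, because the total derivative $O_1$ must evolve like $O_0$. The two-parton terms vanish at $\eta=0$ for the same reason. In the two regimes studied below, the two-parton ambiguities either decay or are polynomials in $\ln\alpha$ at each order in $1/b_0$. Integrating Eq.~(\ref{eq:Mevol}) then shows that each derivative of ${\cal M}$ at $\eta=0$ grows at most like a power of $\ln\alpha(\mu)$.

Now evaluate Eq.~(\ref{eq:Rexact}) at the hard-collinear scale
\begin{align}
\mu_c=\sqrt{2E\Lambda} \ , \qquad \alpha(\mu_c)=2\alpha(2E)\big[1+{\cal O}(\alpha\ln\alpha)\big] \ .
\end{align}
The logarithms in $C_1$ become $\ln(\omega/\Lambda)$. The second term of Eq.~(\ref{eq:Rexact}) is therefore $\frac12$, up to $\alpha$ times powers of $\ln\alpha$. The first term is ${\cal O}(\alpha)$ at $\mu=2E$, and Eq.~(\ref{eq:dLH}) gives
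\begin{align}
\frac{\partial\ln H}{\partial L}\bigg|_{\mu_c}=-\frac{2C_F}{b_0}\ln\frac{\alpha(\mu_c)}{\alpha(2E)}+{\cal O}(\alpha)=-\frac{2C_F}{b_0}\ln2+{\cal O}(\alpha\ln\alpha) \ .
\end{align}
We arrive at
\begin{equation}\label{eq:master}
\boxed{\ R=\frac12-\frac{2C_F}{b_0}\ln2+\cG(\mu_c)+{\cal O}(\alpha\ln^p\alpha)\ }
\end{equation}
for some power $p$, with $\cG$ computed from the tree-level coefficients (\ref{eq:Gg})--(\ref{eq:Gv}).

The factor $\ln2$ has a simple picture in the Borel plane. Take a soft bubble chain with momentum $l$ and Borel parameter $u_1$. Add a second chain, with parameter $u_2$, whose momentum runs from $\sqrt{El}$ to $E$. After integration over $l$ and at fixed $u=u_1+u_2$, the result is proportional to
\begin{align}
\int_0^u\frac{du_2}{u_2}\left[\frac{1}{1-2u_1-u_2}-\frac{1}{1-2u_1}\right]=\frac{-\ln(1-u)}{1-2u} \ .
\end{align}
The pole at $u=\frac12$ carries the factor $\ln2$.

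\section{Exact normalization in the planar limit}\label{sec:planar}

We now take $N_c\to\infty$ at fixed $\alpha N_c$ and $n_f$, order by order in perturbation theory. Then $2C_F/b_0=3/11$. The quark operators and the double-trace gluon operators are suppressed by powers of $1/N_c$. Only the color-ordered operator in $G_g$ remains, with coefficient
\begin{align}
c_g=\frac{1}{\omega^2\omega_2}=\frac{1}{\omega^3\,\bar x} \ .
\end{align}

\subsection{The two-gluon kernel}

Only neighbors interact, each pair with color factor $N_c$. The first gluon couples to the heavy line and the second to the light-like line. Thus $\mathbb H=N_c\cK$ with
\begin{align}\label{eq:K}
\cK=\ln\frac{\omega_2}{\omega_1}+B_{3/2}+\widehat{\cal H}-W \ ,
\end{align}
where $B_{3/2}$ acts on $\omega_1$. The last two terms are the color-ordered kernel for two gluons in the parity-even state of helicity zero~\cite{BFLK,BMR}:
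\begin{align}
\widehat{\cal H}c&=\int_0^1\frac{da}{a}\big[2c(\omega_1,\omega_2)-\bar a^2c(\bar a\omega_1,\omega_2+a\omega_1)-\bar a^2c(\omega_1+a\omega_2,\bar a\omega_2)\big] \ , \\
Wc&=4\int_0^1da\int_0^{\bar a}da'\,(1-a-a'+3aa')\,c(\bar a\omega_1+a'\omega_2,\,a\omega_1+\bar a'\omega_2) \ . \label{eq:W}
\end{align}
On symmetric functions, $N_c(\widehat{\cal H}-W)$ is half of the unpolarized singlet kernel~\cite{BalB}. As a check of the normalization, a constant function gives $2N_c(3-\frac76)=\frac{11}{3}N_c=b_0$. This is the running of $g^2$ times the conserved energy-momentum tensor.

The kernel preserves the degree of homogeneity, so it acts on functions of $x$ alone. Its action on $c_g$ can be found in closed form. The integrals in Appendix~\ref{app} give
\begin{align}\label{eq:V}
\cK\,c_g=V(x)\,c_g \ , \qquad V(x)=2+2\bar x\,\frac{-\ln\bar x-x}{x^2}\ \ge\ 2 \ .
\end{align}
The inequality is just $-\ln(1-x)\ge x$.

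\subsection{Decay of the two-gluon ambiguity}

For a coefficient function $c$ of degree $-3$, write the ambiguity of the two-gluon operator as $\delta m\,O_0\int_0^1dx\,c(x,\bar x)\,\Phi(x,\mu)$. In particular $\cG=\int dx\,\Phi/\bar x$. The function $\Phi$ is not known, and we need only its bound at one reference scale $\mu_0$,
\begin{align}\label{eq:norm}
\|\Phi\|\equiv\int_0^1\frac{dx}{\bar x}\,|\Phi(x,\mu_0)|<\infty \ .
\end{align}
This is an instance of (A3). It is a mild condition, because the two field strengths supply an explicit factor $x\bar x$ in $\Phi$.

The solution of the evolution equation is
\begin{align}
\cG(\mu)=\int_0^1\frac{dx}{\bar x}\,\varphi(x,t)\,\Phi(x,\mu_0) \ , \qquad c_g\varphi=e^{-t\cK}c_g \ , \qquad t=\frac{3}{11}\ln\frac{\alpha(\mu_0)}{\alpha(\mu)} \ .
\end{align}
To bound $\varphi$ we use $c_g$ as a positive test function, following an idea of Barta~\cite{Barta}. In Eqs.~(\ref{eq:B}) and (\ref{eq:K})--(\ref{eq:W}), every term that changes the arguments of $c$ has a negative weight. Since $c_g>0$, Eq.~(\ref{eq:V}) gives
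\begin{align}
\partial_t\varphi(x)=-V(x)\varphi(x)-\int_0^1dy\,K(x,y)\big[\varphi(x)-\varphi(y)\big] \ , \qquad K(x,y)\ge0 \ ,
\end{align}
with $\varphi=1$ at $t=0$. The integral term generates a Markov jump process $x(t)$. Hence $\varphi$ is the average of $\exp[-\int_0^tdt'\,V(x(t'))]$ over paths starting at $x$. With $V\ge2$ this implies $0\le\varphi\le e^{-2t}$, and so
\begin{align}\label{eq:bound}
|\cG(\mu)|\le\left(\frac{\alpha(\mu)}{\alpha(\mu_0)}\right)^{6/11}\|\Phi\| \ .
\end{align}
The same estimate shows that one-loop evolution cannot create an end-point divergence in this convolution. By (A3), higher loops change Eq.~(\ref{eq:bound}) by a factor that tends to a constant, and add terms of order $\alpha\ln^p\alpha$.

Combining Eqs.~(\ref{eq:largeorder}), (\ref{eq:master}) and (\ref{eq:bound}) gives the main result of this paper:
\begin{equation}\label{eq:planar}
\boxed{\ R_k=\frac12-\frac{3}{11}\ln2+{\cal O}\big(k^{-6/11}\big) \qquad \text{(planar QCD)}\ }
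\end{equation}
By Eq.~(\ref{eq:spacelike}), the leading large-order behavior of the phase angle is
\begin{align}
A\simeq-2\,\frac{\mu}{p^z}\left(\frac12-\frac3{11}\ln2\right)\sum_kr_k\,\alpha^{k+1} \ .
\end{align}
The position and the exponent of the leading singularity are those of the pole mass, as Liu and Su expected. Its normalization is $0.311\,N_m$ instead of $N_m$.

\section{First correction to the large-$\beta_0$ limit}\label{sec:beta}

We return to arbitrary $N_c$, eliminate $n_f$ in favor of $b_0$, and expand in $1/b_0$ at fixed $\beta_0\alpha$. The first correction to $R$ is linear in $C_F$ and $C_A$.

\subsection{Recovering the bubble chain}\label{sec:chain}

At leading order a single dressed gluon connects the operator to the heavy line. Up to gauge terms, its field at momentum $l$ is $\cA^\mu=v^\mu D(l^2)/(v\cdot l+i0)$, where $D$ contains the propagator and all constants. Then
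\begin{align}
\cA_v\to\frac{D}{v\cdot l}-\frac{D}{n\cdot l} \ , \qquad \cJ\to\frac{l^2D}{v\cdot l}-(n\cdot l)D \ ,
\end{align}
where the first expression is the transform to the gauge $n\cdot A=0$. Integrals that do not involve $v$ vanish by boost invariance. For any time-like $w$, Lorentz invariance and homogeneity give
\begin{align}
I(w)\equiv\int d^4l\,\frac{D(l^2)}{w\cdot l+i0}=\frac{I(v)}{\sqrt{w^2}} \ .
\end{align}
The operator $O_1$ gives $I(v)$. For $G_s$ we combine denominators with $w=v+\tau n$, and use $\Box_w(w\cdot l)^{-1}=2l^2(w\cdot l)^{-3}$ and $\Box_w(w^2)^{-1/2}=-(w^2)^{-3/2}$:
\begin{align}\label{eq:half}
G_s\to\frac12\int d^4l\,\frac{l^2D(l^2)}{(n\cdot l)^2\,v\cdot l}=\frac12\int_0^\infty d\tau\,\tau\,\Box_wI(w)=-\frac{I(v)}2\int_0^\infty\frac{\tau\,d\tau}{(1+2\tau)^{3/2}}=\frac{I(v)}{2} \ .
\end{align}
The last integral is $\frac14B(2,-\frac12)=-1$ in analytic regularization. Its power divergence is the linear rapidity divergence discussed in Ref.~\cite{LS}.

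The operators $G_g$ and $G_v$ do not contribute at this order. Hence $\cG=\frac12$ and $R=\frac12+\frac12=1$. This reproduces the direct calculation of Ref.~\cite{LS}, including the sign, and is a further check of Eq.~(\ref{eq:OPE}).

\subsection{The $C_F$ term}

To isolate this term, set $C_A=0$. Eq.~(\ref{eq:half}) holds for any function $D$, so corrections to the vacuum polarization leave the ratio $\frac12$ unchanged. Light-by-light scattering is of relative order $1/b_0^2$. The operator $G_g$ gives nothing, because the mean field $\cF_{n\perp}$ vanishes on the ray by rotational symmetry and its self-contraction vanishes by boost invariance.

This leaves $G_v$. A quark pair produced by one gluon has a distribution proportional to $x\bar x\,\ln[\mu^2/(-x\bar xl^2)]$. For $\beta_0\alpha(\mu)\to0$ the term $\ln\mu^2$ dominates, and the normalized distribution becomes $6x\bar x$, for which $\langle1/\bar x\rangle=3$. One flavor carries a fraction $1/n_f$ of the current $\cJ$. The color factor follows from $t^at^bt^a=(C_F-\frac12C_A)t^b$. Comparing Eqs.~(\ref{eq:Gs}) and (\ref{eq:Gv}), and using $T_Fn_f\simeq-\frac34b_0$, we find
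\begin{align}\label{eq:valence}
\delta G_v=-\frac32\,\frac{C_F-\frac12C_A}{T_Fn_f}\,\delta G_s=\frac{2C_F-C_A}{b_0}\,\delta G_s \ .
\end{align}
The $C_F$ term of $\cG$ is therefore $C_F/b_0$.

\subsection{The $C_A$ term and its logarithmic growth}

Quark loops alone renormalize neither $\cJ=D^\mu\cF_{n\mu}$ nor $\cF\cF$. Thus $G_s+G_g$ is scale invariant at leading order in $1/b_0$. Its evolution at the next order is found by applying the one-loop kernel to the leading-order ambiguity. That ambiguity is a color-octet quark pair with distribution $6x\bar x$, which has conformal spin two. There are four contributions to $\mathbb H$.
\begin{enumerate}
\item \emph{The boundaries.} For an octet pair, the color factors of the quark and the antiquark add up to $C_A$ at each end. The distribution and the coefficient $\omega^{-2}$ are both symmetric under $x\to\bar x$, so the terms $\ln\omega_i$ in Eq.~(\ref{eq:boundary}) cancel. Appendix~\ref{app} gives $B_1\omega^{-2}=(2+\ln x\bar x)\,\omega^{-2}$. With $\langle\ln x\rangle=-\frac56$, the contribution is $C_A(2-\frac53-\frac32)=-\frac76C_A$.
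\item \emph{Gluon exchange within the pair.} Apart from its color factor this is the nonsinglet kernel, including the constants $\sigma_i$. It vanishes on the vector current.
\item \emph{Annihilation and the explicit factor $g^2$.} Annihilation gives $\frac43T_Fn_f$, which cancels the $n_f$ term in the running of $g^2$. The sum is $\frac43T_Fn_f+b_0=\frac{11}3C_A$.
\item \emph{Mixing of $G_g$ into quark pairs.} This vanishes on our distribution, because two transverse gluons have conformal spin at least three.
\end{enumerate}
The total is $\frac52C_A$. The valence term (\ref{eq:valence}) is already of order $1/b_0$ and tends to a constant. Hence
\begin{align}\label{eq:Gevol}
\frac{d\cG}{d\ln\mu}=-\frac{\alpha}{2\pi}\cdot\frac52C_A\cdot\frac12 \ , \qquad \cG(\mu)=\frac12+\frac{1}{b_0}\left[\frac54C_A\ln\big(\beta_0\alpha(\mu)\big)+C_F+{\rm const}\times C_A\right] ,
\end{align}
up to terms suppressed by $\beta_0\alpha$ or by another power of $1/b_0$. Inserting this in Eq.~(\ref{eq:master}), with $\beta_0\alpha(\mu_c)\simeq2/k$, gives
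\begin{equation}\label{eq:firstcorr}
\boxed{\ R_k=1-\frac1{b_0}\left[\frac54C_A\,(\ln k+\kappa)+(2\ln2-1)\,C_F+o(1)\right]+{\cal O}\big(b_0^{-2}\big)\ }
\end{equation}
Here $\kappa$ is a pure number that we have not computed.

The conjecture $R=1$ thus fails at the first order beyond bubble chains, for every $SU(N_c)$. For QED with $n_f$ flavors the first correction is complete. Setting $C_A=0$ and $C_F=T_F=1$ gives
\begin{align}
R_\infty=1+\frac{3(2\ln2-1)}{4n_f}+{\cal O}\big(n_f^{-2}\big) \ .
\end{align}

\subsection{Linear renormalon of the modulus}

By Eq.~(\ref{eq:spacelike}), $|H|^2$ is free of a linear renormalon only if $R$ is constant. This holds for bubble chains, but not at the next order. Eq.~(\ref{eq:Gevol}), with $d\ln\mu_c/d\ln E=\frac12$ and $\alpha(\mu_c)\simeq2\alpha(2E)$, gives
\begin{align}
\frac{dR}{d\ln E}=-\frac{5C_A}{8\pi}\,\alpha(2E) \ .
\end{align}
The other terms of Eq.~(\ref{eq:master}) contribute to this derivative only at higher order in $\beta_0\alpha$. At the first subleading order in $1/b_0$, we therefore find
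\begin{equation}\label{eq:modulus}
\boxed{\ \delta\ln|H|^2=\frac58\,C_A\,\alpha(2p^z)\,\frac{\delta m}{p^z}\ }
\end{equation}
up to relative corrections that vanish with $\beta_0\alpha$. Equivalently, at $\mu=2p^z$ the coefficient of $\alpha^{k+1}$ in $\ln|H|^2$ has a term proportional to $C_FC_A\beta_0^{k-1}$ that behaves as
\begin{align}
\frac54\,C_A\,r_{k-1}=\frac{5e^{5/6}}{4\pi}\,C_FC_A\,\beta_0^{k-1}\,(k-1)! \ , \qquad k\to\infty \ .
\end{align}
This is a logarithmic branch point of the Borel transform at $u=\frac12$. The term is suppressed by $1/\beta_0$ relative to the $u=1$ renormalon of the bubble chain~\cite{LS,CM}. It is enhanced by $2^k$, up to powers of $k$.

\section{Discussion and conclusion}\label{sec:conclu}

We close with three comments. First, the terms $\frac12+\partial_L\ln H$ in Eq.~(\ref{eq:Rexact}) amount to the shift $E\to E-\delta m$ in $\sqrt E\,H(E)$, the amplitude including the spinor normalization. This kinematic part is what the pole mass controls. The two-parton part is dynamical, and it happens to equal $\frac12$ for one-gluon exchange. The division is analogous to the Wandzura-Wilczek decomposition of $g_2$~\cite{WW}.

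Second, we have not determined the limit $k\to\infty$ at finite $N_c$. The kinematic part is then $\frac12-(2C_F/b_0)\ln2$, which is $0.295$ for $N_c=n_f=3$, but the bound on $\cG$ does not extend. A soft quark pair can break the color flux, with one parton forming a singlet with each end. In that channel Eq.~(\ref{eq:boundary}) contains $2C_F\ln(\omega_2/\omega_1)$, which is unbounded below. At any fixed order in $1/b_0$ it only generates logarithms of the momentum fraction and does not affect convergence. Summed to all orders, it generates a power that grows with the evolution, as in the Lange-Neubert equation~\cite{LN}. Assumption (A3) may then fail at extremely large scales. The channel is absent in the planar limit of Sec.~\ref{sec:planar}.

Third, the results bear on lattice applications. The renormalon resummation of the phase in Ref.~\cite{LS} uses the normalization $N_m$, and our results show that this normalization should be treated as a separate quantity. The approach to Eq.~(\ref{eq:planar}) may be slow, so its limiting value need not describe the first three orders accurately. We have not compared it with the coefficients of Ref.~\cite{CM}. For quasi-TMDPDFs, Eq.~(\ref{eq:modulus}) signals a correction linear in $\Lambda/p^z$, suppressed by the coupling, although bubble chains suggest only a quadratic one.

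In summary, under assumptions (A1)--(A3) the linear renormalon of the heavy-light Sudakov hard kernel splits into a part fixed by the pole mass and a two-parton part. In planar QCD the second part vanishes at large order, and the normalization is exactly $(\frac12-\frac3{11}\ln2)N_m$. For any number of colors, the first correction in $1/\beta_0$ breaks the equality with the pole-mass renormalon and produces a linear renormalon in the modulus of the kernel.

\appendix
\section{Action of the kernels on the tree-level coefficients}\label{app}

Set $\ell=-\ln\bar x$. Expanding in powers of $x$ and integrating term by term gives
\begin{align}
\int_0^1\frac{da}{a}\left[1-\frac{\bar a}{(1-ax)^2}\right]=1-\ell \ , \qquad f(x)\equiv\int_0^1\frac{\bar a\,da}{(1-ax)^2}=\frac{\ell-x}{x^2} \ .
\end{align}
For the quark coefficient, with $B_1$ acting on $\omega_1$,
\begin{align}
\omega^2B_1\,\omega^{-2}=\int_0^1\frac{da}{a}\left[2-\frac{\bar a}{(1-ax)^2}-\frac{\bar a}{(1-a\bar x)^2}\right]=2+\ln x\bar x \ .
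\end{align}
For the gluon coefficient, use $\bar a^2=\bar a-a\bar a$:
\begin{align}\label{eq:A1}
\frac{B_{3/2}\,c_g}{c_g}=\int_0^1\frac{da}{a}\left[2-\frac{\bar a^2}{(1-ax)^2}-\frac{\bar a}{(1-a\bar x)^2}\right]=2+\ln x-\ell+f \ .
\end{align}
The pair kernels conserve $\omega$. With $r=x/\bar x$, so that $\ln(1+r)=\ell$,
\begin{align}\label{eq:A2}
\frac{\widehat{\cal H}c_g}{c_g}=\int_0^1\frac{da}{a}\left[2-\frac{\bar a^2}{1+ar}-\bar a\right]=1+\Big(1+\frac1r\Big)^2\ell-\frac1r=2+f \ .
\end{align}
In Eq.~(\ref{eq:W}), change variables from $a$ to $y=\bar ax+a'\bar x$. For $y<x$ the remaining variable runs over $0<a'<y$, and
\begin{align}
w(x,y)=\frac{4}{x^2}\int_0^yda'\,\big[y-a'+3a'(x-y+a'\bar x)\big]=\frac{2y^2}{x^2}\big[x+(1+2x)\bar y\big] \ .
\end{align}
For $y>x$ the weight is $w(\bar x,\bar y)$. Integrating against $1/\bar y$, the two regions give
\begin{align}
\int_0^x\frac{dy}{\bar y}\,w(x,y)&=\frac{2\ell}{x}-2-x+\frac23x(1+2x) \ , \\
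\int_x^1\frac{dy}{\bar y}\,w(\bar x,\bar y)&=1+3\bar x-\frac23\bar x(1+2\bar x) \ .
\end{align}
The polynomials cancel in the sum, so
\begin{align}\label{eq:A3}
\frac{Wc_g}{c_g}=\frac{2\bar x\ell}{x} \ .
\end{align}
Finally, $\ln(\omega_2/\omega_1)=-\ell-\ln x$. Combining this with Eqs.~(\ref{eq:A1}), (\ref{eq:A2}) and (\ref{eq:A3}), and using $\ell/x=1+xf$, we obtain
\begin{align}
\frac{\cK c_g}{c_g}=4+2f-\frac{2\ell}{x}=2+2\bar xf \ ,
\end{align}
which is Eq.~(\ref{eq:V}).

\end{document}
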